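\documentclass[leqno,11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Rational curves with given normal bundle]{Rational curves with given normal bundle in four-space and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth rational curves in $\PP^3$ with a given normal bundle form an irreducible family, and this is known to fail in $\PP^n$ for $n\geqslant5$. We show that it also fails in the remaining case $n=4$. For every $n\geqslant4$ we obtain such families that are disconnected, with a number of components growing faster than any power of the degree.
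\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the stratification of the Hilbert scheme of smooth rational curves in $\PP^n$ by the splitting type of the normal bundle. We work over $\CC$. A smooth nondegenerate rational curve of degree $e$ has normal bundle
\[
\bigoplus_{i=1}^{n-1}\OO_{\PP^1}(e+b_i),\qquad 2\leqslant b_1\leqslant\dots\leqslant b_{n-1},\qquad \sum b_i=2e-2.
\]
We write $\HH(\bb)$ for the locally closed set of such curves with given $\bb=(b_1,\dots,b_{n-1})$. The basic question about these strata is whether they are irreducible. The answer is yes for $n=3$, and it is no in general for $n\geqslant5$. We answer the question for $n=4$ by studying the strata in which the last summand is much larger than the others. Our results are as follows.

\medskip
\noindent\textbf{Main Theorem.} (See Theorems \ref{edge}, \ref{partition} and \ref{count}) \textit{Let $n\geqslant4$, put $d=b_1+\dots+b_{n-2}$, and assume that}
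\begin{equation}\label{range}
e\geqslant 2d-2n+5.
\end{equation}

\textit{$(1)$ If $b_1=\dots=b_{n-3}=3$, then the irreducible components of $\HH(\bb)$ are pairwise disjoint. They are in bijection with the partitions of $b_{n-2}$ into parts of size at least $3$.}

\textit{$(2)$ If $b_1\geqslant n-1$, then $\HH(\bb)$ has at least $b_1-n+2$ irreducible components.}

\textit{$(3)$ If $n=4$ and $b_1\geqslant4$, then $\HH(\bb)$ has at least $\lfloor(4b_1+b_2)/3\rfloor-4$ irreducible components. This is the exact number when $b_2\leqslant b_1+1$.}

\textit{$(4)$ If $n=4$, then $\HH(\bb)$ is empty for $b_1=2$, irreducible for $(b_1,b_2)=(3,3)$, $(3,4)$, $(3,5)$, and reducible in all other cases.}
\medskip

For example, the smooth rational curves of degree $13$ in $\PP^4$ with normal bundle $\OO(17)^{2}\oplus\OO(29)$ form exactly two irreducible components. Those of degree $15$ with normal bundle $\OO(18)\oplus\OO(21)\oplus\OO(34)$ form two connected components. For each fixed $n\geqslant4$, part $(1)$ gives strata in degree $e$ with $\exp\big((\pi+o(1))\sqrt{e/3}\,\big)$ connected components.

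For $n=3$, the irreducibility of the strata is due to Ghione and Sacchiero \cite{GS80} and to Eisenbud and Van de Ven \cite{EV81,EV82}. Sacchiero \cite{Sac80} determined the splitting types of immersed rational curves in every $\PP^n$. Alzati and Re \cite{AR17} found the first reducible stratum, in $\PP^8$. Coskun and Riedl \cite{CR18}, working with immersed curves, then found reducible strata for all $n\geqslant5$, and examples in which the number of components grows linearly with $n$. To our knowledge the case $n=4$ was open, and it was not known that a stratum can be disconnected or that the number of components is unbounded for fixed $n$. Embeddings are open among immersions, so our lower bounds on the number of irreducible components also hold for the spaces of \cite{CR18}.

Two ideas from this earlier work enter our proof. Developable surfaces are used to study unbalanced normal bundles of space curves in \cite{EV81,EV82}. In \cite{CR18}, extra components arise from sections of the twisted conormal bundle that are derivatives of a single curve in the dual space.

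In Section $3$ we prove that, under \eqref{range}, every curve in $\HH(\bb)$ lies on the tangent developable of a canonically associated rational curve $\delta$, its edge of regression. We characterize the curves $\delta$ that occur in Theorem \ref{edge}. We then show in Proposition \ref{open} that the degree of the developable is locally constant on an explicit open subset of the stratum, so it can be used to tell components apart. In Section $4$ we classify the edges when $b_1=\dots=b_{n-3}=3$. Each is the graph of a rational function over a rational normal curve, and the orders of the poles give the partition. In Section $5$ we construct edges whose developables have prescribed degree, and we bound the number of components from above using a theorem of Eisenbud and Harris.

We do not treat the strata outside the range \eqref{range}. We also do not know whether the bound in $(3)$ is exact when $b_2\geqslant b_1+2$.

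\medskip
\noindent\textbf{Notations.}
\begin{align*}
V &\quad \text{vector space of dimension $n+1$, whose lines are the points of $\PP^n$},\\
\OO,\ \Omega &\quad \text{structure sheaf and cotangent bundle of $\PP^1$},\\
t,\ \theta &\quad \text{affine coordinate on $\PP^1$ and the operator $t\,d/dt$},\\
S^a &\quad \text{the space $H^0(\PP^1,\OO(a))$},\\
E^\perp &\quad \text{annihilator of a subbundle $E$ of $V\otimes\OO$ or of $V^\vee\otimes\OO$},\\
J^1W &\quad \text{bundle of first order jets of a vector bundle $W$}.
\end{align*}

\section{A Brief Review on Osculating Bundles}
This section collects the facts on curves in projective space that we need. We identify a map $\delta:\PP^1\longrightarrow\PP^n$ with a line subbundle of $V\otimes\OO$.

\begin{defin}
Let $E$ be a subbundle of a trivial bundle on $\PP^1$. We write $\partial E$ for the smallest subbundle containing the local sections of $E$ and their derivatives. The second fundamental form of $E$ is the $\OO$-linear map $\II_E:E\longrightarrow(\partial E/E)\otimes\Omega$ given by differentiation.
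\end{defin}

We have $\partial E=E$ if and only if $E$ is constant. Differentiating the pairing between $E$ and $E^\perp$ shows that $\II_E$ and $\II_{E^\perp}$ have the same rank at every point.

Let $\delta:\PP^1\longrightarrow\PP^n$ be nondegenerate. The osculating bundle $\partial^i\delta$ has rank $i+1$ for $0\leqslant i\leqslant n$, and we denote its degree by $-d_i$. Let $L_\delta\subset S^{d_0}$ be the span of the coordinates of $\delta$. For $p\in\PP^1$, let $0=a_0(p)<\dots<a_n(p)$ be the vanishing orders at $p$ of the elements of $L_\delta$, and put
\[
\rho_i(p)=a_{i+1}(p)-a_i(p)-1,\qquad \rho_i=\sum_p\rho_i(p).
\]
The following facts are classical, see \cite[Chapter 2, Section 4]{GH78}. The form $\II_{\partial^i\delta}$ has generic rank one for $i<n$, and it vanishes at $p$ to order $\rho_i(p)$. With $d_{-1}=d_n=0$, the Pl\"ucker formulas read
\begin{equation}\label{plucker}
d_{i+1}=2d_i-d_{i-1}-2-\rho_i\qquad(0\leqslant i\leqslant n-1).
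\end{equation}
The dual curve $\delta^\vee=(\partial^{n-1}\delta)^\perp$ is nondegenerate and satisfies $\partial^i\delta^\vee=(\partial^{n-1-i}\delta)^\perp$. Passing to the dual curve exchanges $\rho_i(p)$ and $\rho_{n-1-i}(p)$.

\begin{lemma}\label{diagonal}
View the elements of $V^\vee\otimes S^m=L_\delta\otimes S^m$ as forms $G(x,t)$ of bidegree $(d_0,m)$ on $\PP^1\times\PP^1$. Then $H^0\big((\partial^i\delta)^\perp(m)\big)$ consists of those $G$ that are divisible by $(x-t)^{i+1}$. In particular it is zero for $m\leqslant i$.
\end{lemma}
\begin{proof}
The form attached to $\alpha\in V^\vee\otimes S^m$ is $G(x,t)=\langle\alpha(t),\delta(x)\rangle$. The section $\alpha$ annihilates $\partial^i\delta$ if and only if $G$ and its first $i$ derivatives in $x$ vanish on the diagonal.
\end{proof}

The weight at $p$ of a subspace $L\subset S^c$ with vanishing orders $a_0<a_1<\cdots$ is $\sum_i(a_i-i)$. If $\dim L=h$, the weights at all points add up to $h(c+1-h)$. We will use the following form of \cite[Theorem 2.3]{EH83}.

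\begin{theorem}[Eisenbud--Harris]\label{EH}
Let $p_1,\dots,p_s$ be distinct points of $\PP^1$. The set of $h$-dimensional subspaces of $S^c$ with weight at least $w_j$ at $p_j$ for all $j$ has dimension at most $h(c+1-h)-\sum w_j$. In particular, only finitely many subspaces have given weights at all points.
\end{theorem}

Finally, let $f:\PP^1\longrightarrow\PP^n$ be an embedding of degree $e$ with normal bundle $N_f$. The Euler sequence gives $N_f^\vee(e)=(\partial f)^\perp$, and this bundle has degree $2-2e$. Let $\MM(\bb)$ be the variety of embeddings with
\[
(\partial f)^\perp\cong\bigoplus_{i=1}^{n-1}\OO(-b_i),
\]
with its reduced structure. We always assume $b_1\geqslant2$. Then $(\partial f)^\perp$ has no sections, so every $f\in\MM(\bb)$ is nondegenerate. The map $\MM(\bb)\longrightarrow\HH(\bb)$ is a $\mathrm{PGL}(2)$-torsor. It therefore induces bijections on irreducible components and on connected components, and we will work with $\MM(\bb)$.

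\section{The Edge of Regression}
In this section, we reduce the study of $\MM(\bb)$ to that of an auxiliary family of curves which does not depend on $e$. For the rest of the paper we assume that $n\geqslant4$ and that \eqref{range} holds. Put
\[
W=\OO(b_1)\oplus\dots\oplus\OO(b_{n-2}).
\]

\begin{defin}
An edge is a nondegenerate map $\delta:\PP^1\longrightarrow\PP^n$, birational onto its image, such that $(\partial^2\delta)^\perp\cong W^\vee$. An edge is regular if $\rho_2=0$.
\end{defin}

A nondegenerate map with $\rho_2=0$ is automatically birational onto its image. Indeed, at a ramification point of index $\nu$ of a cover through which it factors, all the $a_i(p)$ are divisible by $\nu$.

\begin{theorem}\label{edge}
For every $f\in\MM(\bb)$ there is a unique edge $\delta$ with $f\subset\partial\delta$. Conversely, given an edge $\delta$, the maps $f\in\MM(\bb)$ with this edge form a nonempty open subset of the projective space $\PP H^0(\partial\delta(e))$, which has dimension $2e+1-d_1$. In particular, $\MM(\bb)$ is empty if $b_1=2$.
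\end{theorem}

Since $d\geqslant2(n-2)$, the inequality \eqref{range} gives
\[
b_{n-1}=2e-2-d\geqslant3d-4(n-2)\geqslant d>b_{n-2}.
\]
Hence for $f\in\MM(\bb)$ the bundle $(\partial f)^\perp$ has a unique subbundle $U_f$ isomorphic to $W^\vee$. Conversely, let $f$ be an embedding of degree $e$ such that $(\partial f)^\perp$ has a subbundle isomorphic to $W^\vee$. Then the quotient is $\OO(-b_{n-1})$ and the extension splits, so $f\in\MM(\bb)$.

\smallskip
\noindent\textbf{Construction of the edge.} Let $U\subset V^\vee\otimes\OO$ be a subbundle isomorphic to $W^\vee$. Each vector of $V$ defines a section of $U^\vee\cong W$. Taking its jet gives a map
\[
j_U:V\otimes\OO\longrightarrow J^1W\cong\bigoplus_{i=1}^{n-2}\OO(b_i-1)^{2}.
\]
In a local frame $u_i$ of $U$, it sends $v$ to $(\langle u_i,v\rangle,\langle u_i',v\rangle)_i$. So its kernel is $(\partial U)^\perp$, and its rank at $p$ is $n-2+\operatorname{rk}\II_U(p)$.

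\begin{lemma}\label{degree}
Let $-k$ be the degree of $(\partial U)^\perp$. If $\partial U$ has rank $n$, then $k<e$. If $\partial U$ has rank $n-1$, then $k\leqslant e-2$.
\end{lemma}
\begin{proof}
The image of $j_U$ has degree $k$. The bundle $J^1W$ has rank $2n-4$ and degree $2d-2n+4\leqslant e-1$. Since $J^1W(-1)$ is globally generated, the degree of the cokernel of $j_U$ is at least its rank. This rank is $n-4$ in the first case and $n-3$ in the second.
\end{proof}

\begin{propo}\label{exist}
For $f\in\MM(\bb)$ there is an edge $\delta$ with $(\partial^2\delta)^\perp=U_f$ and $f\subset\partial\delta$.
\end{propo}
\begin{proof}
Write $U=U_f$. A local section $u$ of $U$ satisfies $\langle u,f\rangle=\langle u,f'\rangle=0$, so also $\langle u',f\rangle=0$. Thus $K=(\partial U)^\perp$ contains $f$. We cannot have $K=f$, by Lemma \ref{degree}. Also $\partial U\neq U$, because $U$ is not trivial. Therefore $K$ has rank two, and its degree $-k$ satisfies $k\leqslant e-2$.

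By the same differentiation, $\partial K$ is contained in the rank three bundle $U^\perp$. Since $f$ is nondegenerate, $K$ is not constant, so $\partial K=U^\perp$. The kernel of $\II_K$ is then a line subbundle $\delta$ with $\partial\delta\subset K$.

Suppose that $\delta$ is constant, that is, a point of $\PP^n$. Its scheme-theoretic preimage under $f$ is the zero scheme of the nonzero map $\OO(-e)\longrightarrow K/\delta\cong\OO(-k)$. This scheme has length $e-k\geqslant2$, which is impossible for an embedding. Hence $\partial\delta=K$ and $\partial^2\delta=U^\perp$. The curve $\delta$ is nondegenerate because $f$ is.

Now suppose that $\delta$ factors through a cover $\pi:\PP^1\longrightarrow\PP^1$ of degree $\nu$. Then $K=\pi^*\overline K$ for a subbundle $\overline K$ of degree $-k/\nu$, and $f$ factors through the ruled surface $\PP(\overline K)$. As $f$ is an embedding, its image $C$ in this surface is a smooth rational curve. Let $H$ be the hyperplane class and $F$ the fiber class. We have
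\[
H^2=k/\nu,\qquad C\cdot H=e,\qquad C\cdot F=\nu,
\]
so $C\equiv\nu H+(e-k)F$. The canonical class is $-2H+(k/\nu-2)F$, and adjunction gives
\[
0=2p_a(C)=(\nu-1)(2e-k-2).
\]
Since $k\leqslant e-2$, we conclude that $\nu=1$.
\end{proof}

\smallskip
\noindent\textbf{Curves on the developable.} We now show that every edge occurs.

\begin{propo}\label{embed}
Let $\delta$ be an edge and $K=\partial\delta$. Then $h^0(K(e))=2e+2-d_1$, and a general section of $K(e)$ defines an embedding of degree $e$.
\end{propo}
\begin{proof}
Lemma \ref{degree}, applied to $(\partial^2\delta)^\perp$, gives $d_1\leqslant e-2$. The two summands of $K$ have nonpositive degree, so those of $K(e)$ have degree at least $2$. This gives $h^0(K(e))$, and it shows that restriction of sections to any subscheme of length two is surjective. In particular a general section $f$ vanishes nowhere.

Consider the condition $f'(p)\in\CC f(p)$, where $f(p)\neq0$. It forces $f(p)$ to lie in the kernel of $\II_K(p)$, and then imposes one more condition on the first jet of $f$. It thus has codimension two when $\II_K(p)\neq0$, and codimension one at the finitely many other points. So a general $f$ is unramified.

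Next let $p\neq q$, and consider the condition that $f(p)$ and $f(q)$ be nonzero and proportional. It cannot hold if $K_p\cap K_q=0$. It has codimension two if $K_p\cap K_q$ is a line, and codimension one if $K_p=K_q$. The pairs with $K_p\cap K_q\neq0$ form a set of dimension at most one, since
\[
\delta(t)\wedge\delta'(t)\wedge\delta(t+\varepsilon)\wedge\delta'(t+\varepsilon)=\tfrac{\varepsilon^4}{12}\,(\delta\wedge\delta'\wedge\delta''\wedge\delta''')(t)+O(\varepsilon^5)
\]
is not identically zero. Only finitely many pairs have $K_p=K_q$. Otherwise $K$, and with it $\delta=\ker\II_K$, would be pulled back by a cover of degree greater than one. So a general $f$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
The existence of the edge is Proposition \ref{exist}. Let $\delta$ be any edge and $f\subset\partial\delta$ an embedding of degree $e$. Then $(\partial^2\delta)^\perp\subset(\partial f)^\perp$, so $f\in\MM(\bb)$ and $U_f=(\partial^2\delta)^\perp$. This gives $\delta=(\partial^2U_f)^\perp$, which proves uniqueness. Together with Proposition \ref{embed}, it also proves the converse. Finally, an edge can only exist if $b_1\geqslant3$, by Lemma \ref{diagonal}.
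\end{proof}

\smallskip
\noindent\textbf{Separating components.} The degree $d_1$ of the developable is not locally constant on $\MM(\bb)$ a priori, but it is so where the edge is regular.

\begin{propo}\label{open}
The set $\MM^\circ\subset\MM(\bb)$ of maps with regular edge is open. Over $\MM^\circ$ the bundles $\partial\delta$ form a family of subbundles of $V\otimes\OO$, so $d_1$ is locally constant there. Consequently, the number of irreducible components of $\MM(\bb)$ is at least the number of values that $d_1$ takes on regular edges.
\end{propo}
\begin{proof}
The splitting type of $(\partial f)^\perp$ is constant on the reduced variety $\MM(\bb)$, and $U_f(b_{n-2})$ is the subbundle of $(\partial f)^\perp(b_{n-2})$ generated by global sections. By cohomology and base change, the $U_f$ form a family of subbundles. Hence the maps $j_{U_f}$ form a map of vector bundles on $\MM(\bb)\times\PP^1$.

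This map has rank at most $n-1$ everywhere. Equality holds at $(f,p)$ if and only if $\II_{U_f}(p)\neq0$, that is, if and only if the edge of $f$ has $\rho_2(p)=0$. Since $\PP^1$ is proper, $\MM^\circ$ is open. Over $\MM^\circ\times\PP^1$ the map has constant rank, so its kernel is a subbundle, which restricts to $\partial\delta$ on each fiber.

Different values of $d_1$ therefore define disjoint open subsets of $\MM(\bb)$. For every value taken by a regular edge, this subset is nonempty by Theorem \ref{edge}.
\end{proof}

\section{The Connected Components}
In this section, we prove $(1)$ of the Main Theorem in the following more precise form. We assume that $b_1=\dots=b_{n-3}=3$ and write $b=b_{n-2}$. Then \eqref{range} becomes $e\geqslant2b+4n-13$.

\begin{theorem}\label{partition}
The stratum $\HH(\bb)$ is a disjoint union of nonempty open and closed subsets $\HH_\lambda$, indexed by the partitions $\lambda$ of $b$ into parts of size at least $3$. Each $\HH_\lambda$ is irreducible, and for $b\geqslant4$ it has dimension $2e+n^2+1$.
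\end{theorem}

We first classify the edges, using a standard lemma on binary forms.

\begin{lemma}\label{growth}
Let $\Phi\subset S^c$ be a subspace of dimension $h\geqslant1$. Then $\dim\Phi S^1\geqslant h+1$, with equality if and only if $\Phi=\varphi S^{h-1}$ for some form $\varphi$.
\end{lemma}
\begin{proof}
The kernel of $\Phi\otimes\OO\longrightarrow\OO(c)$ is $\bigoplus_{i=1}^{h-1}\OO(-c_i)$ with $c_i\geqslant1$. Twisting by $\OO(1)$ gives
\[
\dim\Phi S^1=2h-\#\{i:c_i=1\}\geqslant h+1.
\]
Equality holds if and only if the image of $\Phi\otimes\OO$ has degree $h-1$. This says that $\Phi$ is a complete linear system once its base divisor is removed.
\end{proof}

\begin{propo}\label{graph}
A nondegenerate map $\delta$ is an edge if and only if
\begin{equation}\label{form}
L_\delta=\varphi S^{n-1}\oplus\CC g,
\end{equation}
where $\varphi$ and $g$ are coprime forms and the multiplicities $m_1,\dots,m_r$ of the zeros of $\varphi$ satisfy $\sum(m_i+2)=b$. In this case
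\[
\rho_1=\rho_2=0,\qquad d_0=b-2r+n-1,\qquad d_1=b-r+2n-4.
\]
If $b\geqslant4$, then $\delta$ determines $\varphi$ up to a scalar.
\end{propo}
\begin{proof}
Put $U=(\partial^2\delta)^\perp$. By Lemma \ref{diagonal} we have $H^0(U(2))=0$, and the sections of $U(3)$ are the forms $(x-t)^3\psi(x)$ lying in $L_\delta\otimes S^3$. Expanding in $t$, we obtain
\[
H^0(U(3))\cong\Phi:=\{\psi\in S^{d_0-3}:\psi S^3\subset L_\delta\}.
\]

Suppose that $\delta$ is an edge. Then $\dim\Phi\geqslant n-3$, while $\dim\Phi S^3\leqslant n+1$. Along the sequence $\Phi,\Phi S^1,\Phi S^2,\Phi S^3$ the dimension increases at each of the three steps, and by at most $4$ in total. So at some step it increases by exactly one. By Lemma \ref{growth}, $\Phi S^3$ is then a form times $S^i$, where $i\geqslant n-1$. Hence $L_\delta$ has the shape \eqref{form}. The forms $\varphi$ and $g$ are coprime because $L_\delta$ has no base point.

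Now take any $\delta$ of the shape \eqref{form} with $\varphi$ and $g$ coprime, and let $N=\sum m_i$ be the degree of $\varphi$. Where $\varphi$ does not vanish, the vanishing sequence of $L_\delta$ begins with $0,1,\dots,n-1$. At a zero of multiplicity $m$ it is $0,m,m+1,\dots,m+n-1$. As $n\geqslant4$, we get $\rho_0=N-r$ and $\rho_1=\rho_2=0$. By \eqref{plucker},
\[
d_0=N+n-1,\qquad d_1=N+r+2n-4,\qquad d_2=N+2r+3(n-3).
\]
Since $\Phi\supset\varphi S^{n-4}$ and $H^0(U(2))=0$, at least $n-3$ summands of $U$ are $\OO(-3)$. The degree of the remaining one is determined by $d_2$, so
\[
U\cong\OO(-3)^{n-3}\oplus\OO(-N-2r).
\]
Thus $\delta$ is an edge if and only if $N+2r=b$. If moreover $b\geqslant4$, then $\dim\Phi=n-3$. So $\Phi=\varphi S^{n-4}$, and this determines $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
For $b=3$ the edges are the rational normal curves, and the claim follows from Theorem \ref{edge}. Let $b\geqslant4$. For a partition $\lambda=(m_1+2,\dots,m_r+2)$ of $b$ with all $m_i\geqslant1$, put $N=b-2r$. Let $X_\lambda\subset\PP S^N$ be the set of forms whose zeros have multiplicities $m_1,\dots,m_r$, and let $\MM_\lambda\subset\MM(\bb)$ be the set of maps whose edge has $\varphi\in X_\lambda$. By Proposition \ref{graph}, $\MM(\bb)$ is the disjoint union of the sets $\MM_\lambda$.

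A point of $\MM_\lambda$ is obtained, in a unique way, by choosing successively
\begin{itemize}
\item a form $\varphi\in X_\lambda$;
\item a class $g\in\PP(S^{N+n-1}/\varphi S^{n-1})$ coprime to $\varphi$;
\item an isomorphism of $V^\vee$ with the space \eqref{form}, up to scalars;
\item an embedding $f\in\PP H^0(\partial\delta(e))$.
\end{itemize}
The variety $X_\lambda$ is irreducible, and each later choice ranges over a nonempty open subset of a projective bundle over the earlier ones. So $\MM_\lambda$ is irreducible, of dimension
\[
r+(N-1)+(n^2+2n)+(2e+1-d_1)=2e+n^2+4.
\]

It remains to see that $\MM_\lambda$ is closed. All edges are regular, so $d_1$, and hence $r$, is locally constant on $\MM(\bb)$ by Proposition \ref{open}. Fix $r$. Since $\rho_1=0$, the form $\II_{\partial\delta}$ has rank one at every point, so its kernel $\delta$ also varies in a family of subbundles. Thus $f\mapsto L_\delta$ is a morphism to the Grassmannian $\mathrm{Gr}(n+1,S^{N+n-1})$. In this Grassmannian, the subspaces containing $\varphi S^{n-1}$ for some $\varphi\in\overline{X_\lambda}$ form a closed set. Its preimage is exactly $\MM_\lambda$, because $\varphi$ is unique and the forms in $\overline{X_\lambda}\setminus X_\lambda$ have fewer than $r$ distinct zeros.

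The finitely many disjoint sets $\MM_\lambda$ are therefore open and closed. We take $\HH_\lambda$ to be the image of $\MM_\lambda$.
\end{proof}

\begin{corol}
Fix $n\geqslant4$. As $e\rightarrow\infty$, there are strata of smooth rational curves of degree $e$ in $\PP^n$ with $\exp\big((\pi+o(1))\sqrt{e/3}\,\big)$ connected components.
\end{corol}
\begin{proof}
Let $p(b)$ be the number of partitions of $b$, and $q(b)$ the number of those with all parts at least $3$. Enlarging the largest part shows that $q(b)$ is nondecreasing for $b\geqslant3$. Deleting the parts equal to $1$ or $2$ then gives $q(b)\leqslant p(b)\leqslant(b+1)^2q(b)$. By \cite{HR18}, $\log p(b)\sim\pi\sqrt{2b/3}$. Now take $b=\lfloor(e-4n+13)/2\rfloor$.
\end{proof}

\section{The Irreducible Components}
In this section, we prove the remaining parts of the Main Theorem. An edge has $d_2=d$, and we put $\ell=d_1-d$.

\begin{theorem}\label{count}
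$(1)$ There is a regular edge for every $\ell$ with $0\leqslant\ell\leqslant b_1-n+1$.

$(2)$ If $n=4$ and $b_1\geqslant4$, there is a regular edge for every $\ell$ with
\begin{equation}\label{interval}
-\frac{d-6}{3}\leqslant\ell\leqslant b_1-3.
\end{equation}

$(3)$ If moreover $b_2\leqslant b_1+1$, then $\HH(\bb)$ has exactly one irreducible component for each integer $\ell$ satisfying \eqref{interval}. All of them have dimension $d+2e+10$.
\end{theorem}

The number of integers satisfying \eqref{interval} is $\lfloor(4b_1+b_2)/3\rfloor-4$, which is at least $2$. So $(2)$ and $(3)$ of the Main Theorem follow from Theorem \ref{count} and Proposition \ref{open}. Part $(4)$ then follows from Theorems \ref{edge} and \ref{partition}, since the numbers $3,4,5$ have one partition into parts of size at least $3$, and every larger number has at least two.

\smallskip
\noindent\textbf{Edges with $\ell\geqslant0$.} These are dual to projections of monomial curves. Recall that a monomial curve $(t^a)_{a\in E}$ has vanishing sequence $0,1,2,\dots$ at every point of $\CC^*$, by the Vandermonde determinant. For the same reason, its number $d_i$ is the sum of the $i+1$ largest elements of $E$ minus the sum of the $i+1$ smallest.

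\begin{proof}[Proof of Theorem \ref{count} $(1)$]
Put $r=n-2$ and
\[
l_1=\ell+2-b_1,\quad h_1=\ell+2,\qquad l_i=i-r,\quad h_i=b_i+i-r\quad(2\leqslant i\leqslant r).
\]
Since $b_1\geqslant\ell+r+1$, we have $l_1<\dots<l_r=0$ and $h_1<\dots<h_r$. Also $h_i-l_i=b_i$. Let
\[
E=\{l_1,\dots,l_r\}\cup\{1,\dots,\ell+1\}\cup\{h_1,\dots,h_r\},
\]
and put $\tilde\gamma=(t^a)_{a\in E}$ and $\tilde U=\partial^{r-1}\tilde\gamma$.

Consider the polynomials $P_i(z)=\prod_{j<i}(z-l_j)\prod_{j>i}(z-h_j)$ of degree $r-1$. They are linearly independent, because the matrix $(P_i(l_j))$ is triangular with nonzero diagonal. The smallest and largest exponents in $P_i(\theta)\tilde\gamma=(P_i(a)t^a)_{a\in E}$ are $l_i$ and $h_i$. So $t^{-l_i}P_i(\theta)\tilde\gamma$ is a section of $\tilde U(b_i)$. These $r$ sections are independent at every point of $\CC^*$. At $0$ and at $\infty$ their values are nonzero multiples of distinct coordinate vectors. Therefore $\tilde U\cong W^\vee$.

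The $r$-th and $(r+1)$-st smallest elements of $E$ are consecutive, and so are the $r$-th and $(r+1)$-st largest. Hence $\II_{\tilde U}$ vanishes nowhere. Moreover
\[
-\deg\partial\tilde U=\Big(\ell+1+\sum h_i\Big)-\Big(1+\sum l_i\Big)=d+\ell.
\]

We have $|E|=2n-3+\ell\geqslant n+1$. The linear maps $\CC^E\longrightarrow V^\vee$ that are not injective on a given subspace of dimension $n-1$ have codimension three. So a general such map is surjective, and injective on every fiber of $\partial\tilde U$. Let $\gamma$ be the image of $\tilde\gamma$. It is nondegenerate, and $\tilde U\subset\partial\tilde U$ maps isomorphically onto $\partial^{r-1}\gamma\subset\partial^r\gamma$. The dual curve $\delta=\gamma^\vee$ then has $(\partial^2\delta)^\perp\cong W^\vee$, $\rho_2=0$ and $d_1=d+\ell$.
\end{proof}

\smallskip
\noindent\textbf{Edges with $\ell<0$.} From now on $n=4$ and $b_1\geqslant4$. We apply a first order differential operator to a monomial curve. Write $b_1=a+a'+2$ with $a,a'\geqslant1$, and put
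\[
(c_0,\dots,c_4)=(0,\ a,\ a+1,\ a+2,\ b_1).
\]

\begin{lemma}\label{operator}
Let $p\geqslant1$, $s\geqslant0$, $0\leqslant j<a$ and $0\leqslant j'<a'$ be integers such that $b_2=2+3p+s-j-j'$. Let $\omega$ be a rational function, regular at $0$ and $\infty$, with the following properties.

$(1)$ It has exactly $p+s$ poles, all simple. The residue of $\omega\,dt/t$ is $1$ at $s$ of them, and lies outside $\{0,\dots,4\}$ at the other $p$.

$(2)$ The function $\omega$ has order $j$ at $0$, and $\omega(0)\notin\{c_1,\dots,c_4\}$.

$(3)$ The function $b_1-\omega$ has order $j'$ at $\infty$, and $\omega(\infty)\notin\{c_0,\dots,c_3\}$.

\noindent Then $\delta=\big((c_i-\omega)t^{c_i}\big)_{i=0}^{4}$ is a regular edge with $\ell=-p$.
\end{lemma}
\begin{proof}
Let $A$ be the span of the $t^{c_i}$, so that the coordinates of $\delta$ span $(\theta-\omega)A$. Let $t_0\in\CC^*$. There $A$ has vanishing sequence $0,1,2,3,4$.

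If $\omega$ is regular at $t_0$, then near $t_0$ we have $\theta-\omega=th\circ\frac{d}{dt}\circ h^{-1}$ for an invertible analytic function $h$. So the vanishing sequence of $(\theta-\omega)A$ begins with $0,1,2,3$.

If $t_0$ is a pole with residue $\mu$, then $(t-t_0)(\theta-\omega)$ preserves the order $m$ of a function when $m\neq\mu$, and raises it when $m=\mu$. For $\mu\notin\{0,\dots,4\}$ we get the sequence $0,1,2,3,4$. As $p\geqslant1$, this shows that $\delta$ is nondegenerate. For $\mu=1$ we get a sequence beginning with $0,2,3,4$.

At $0$ the coordinates of $\delta$ have orders $j,a,a+1,a+2,b_1$. At $\infty$, after division by $t^{b_1}$, their orders are $b_1,a'+2,a'+1,a',j'$. With $\sigma=s-j-j'$, we conclude that
\[
d_0=b_1+p+\sigma,\qquad \rho_0=b_1-4+\sigma,\qquad \rho_1=\rho_2=0.
\]
Now \eqref{plucker} gives $d_1=b_1+2+2p+\sigma=d-p$ and $d_2=b_1+2+3p+\sigma=d$.

Let $\kappa_i=\prod_{m\neq i}(c_i-c_m)^{-1}$, so that $\sum_i\kappa_ic_i^m=0$ for $0\leqslant m\leqslant3$. The covector $\alpha=(\kappa_it^{b_1-c_i})_i$ annihilates $\theta^m(t^{c_i})_i$ for $m\leqslant3$. Hence it annihilates $\delta$, $\theta\delta$ and $\theta^2\delta$. It vanishes nowhere, so it defines a subbundle $\OO(-b_1)$ of $(\partial^2\delta)^\perp$ with quotient $\OO(-b_2)$. Since $b_2\geqslant b_1$, this extension splits.
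\end{proof}

\begin{proof}[Proof of Theorem \ref{count} $(2)$]
By part $(1)$ we may assume that $\ell=-p$ with $1\leqslant p\leqslant(d-6)/3$. Put $\sigma=b_2-2-3p$, so that $\sigma\geqslant4-b_1$.

Suppose that $\sigma\geqslant0$. Take $s=\sigma$, $j=j'=0$, $a=1$ and
\[
\omega=c+\sum_{i=1}^{p+s}\frac{\mu_it}{t-t_i}.
\]
Here the $t_i\in\CC^*$ are distinct, $s$ of the $\mu_i$ equal $1$, and the other $\mu_i$ and $c$ are general. Lemma \ref{operator} applies.

Suppose that $J=-\sigma$ is positive, so that $J\leqslant b_1-4$. Take $s=0$, $j=\lfloor J/2\rfloor$, $j'=\lceil J/2\rceil$ and $a=j+1$. Then $a'=b_1-3-j>j'$. Also $3p=b_2-2+J\geqslant2J+2$, which implies $p>j'$. Choose general polynomials $Q_1$ and $Q_2$ of degrees $p-j$ and $p-j'$, and a general constant $c$. Put
\[
F=c\,t^j\frac{Q_1}{Q_2},\qquad\omega=\frac{b_1F}{1+F}.
\]
The function $F$ has degree $p$, order $j$ at $0$, and a pole of order $j'\geqslant1$ at $\infty$. So conditions $(2)$ and $(3)$ of Lemma \ref{operator} hold. The poles of $\omega$ are the $p$ distinct points where $F=-1$, and the residues of $\omega\,dt/t$ there are the values of $b_1F/\theta F$. This last function is nonconstant and independent of $c$, while the poles form a general fiber of $t^jQ_1/Q_2$. So the residues avoid $\{0,\dots,4\}$, and Lemma \ref{operator} applies again.
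\end{proof}

\smallskip
\noindent\textbf{Dimension count.} We now assume that $b_2\leqslant b_1+1$, and show that there are no further components.

\begin{lemma}\label{lower}
Every irreducible component of $\MM(\bb)$ has dimension at least $d+2e+13$.
\end{lemma}
\begin{proof}
Let $f_0\in\MM(\bb)$, and let $k$ be the number $d_1$ of its edge. Consider the flags of subbundles $K\subset Q\subset V\otimes\OO$ of ranks $2,3$ and degrees $-k,-d$. They are maps from $\PP^1$ to the flag variety $\mathrm{Fl}(2,3;V)$, and form a smooth variety of dimension $3k+3d+8$. Since $W$ is balanced, the condition $(V\otimes\OO)/Q\cong W$ is open.

On this open set, the condition $\partial K\subset Q$ is the vanishing of the map $K\longrightarrow((V\otimes\OO)/Q)\otimes\Omega$ given by differentiation. We have $H^1(K^\vee\otimes W\otimes\Omega)=0$, so this is the vanishing of a section of a vector bundle of rank $2k+2d-4$. Every component of its zero locus therefore has dimension at least $k+d+12$.

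Over the zero locus, the spaces $\PP H^0(K(e))$ form a projective bundle of relative dimension $2e+1-k$, because $k\leqslant e-2$. The embeddings form an open subset of this bundle. Such an embedding $f$ lies in $\MM(\bb)$, and it determines the flag by $Q=U_f^\perp$ and $K=(\partial U_f)^\perp$. So this open subset maps injectively to $\MM(\bb)$, and its image contains $f_0$. Hence $\MM(\bb)$ has dimension at least $d+2e+13$ at $f_0$.
\end{proof}

The next lemma follows the classical treatment of cuspidal rational curves, in which a cusp is imposed by one linear condition on the coordinates.

\begin{lemma}\label{cusps}
Assume that $h_0=c+1-\rho\geqslant5$. Let $Y\subset\mathrm{Gr}(5,S^c)$ be the set of base point free subspaces for which exactly $\rho$ points have $a_1\geqslant2$. Then $\dim Y\leqslant2\rho+5(h_0-5)$, and at most one irreducible component of $Y$ has this dimension.
\end{lemma}
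\begin{proof}
Let $L\in Y$, and let $p_1,\dots,p_\rho$ be the points in question. At each $p_i$ there is a nonzero linear form on first jets that vanishes on $L$, and it is unique up to a scalar. Let $L^+\subset S^c$ be the common kernel of these forms, and put $h=\dim L^+\geqslant h_0$.

All choices of $\rho$ distinct points and of such linear forms make up an irreducible variety of dimension $2\rho$, in which the condition $h=h_0$ is open. So the $L$ with $h=h_0$ lie in the image of a Grassmann bundle, which is empty or irreducible of dimension $2\rho+5(h_0-5)$.

In general, $L^+$ has $a_1\geqslant2$ at each $p_i$, and so has weight at least $h-1$ there. By Theorem \ref{EH}, the $L$ with a given $h$ form a set of dimension at most
\[
\rho+h(c+1-h)-\rho(h-1)+5(h-5)=2\rho+5(h_0-5)-(h-h_0)(h-5).
\]
For $h>h_0$ this is less than $2\rho+5(h_0-5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} $(3)$]
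Let $Z$ be an irreducible component of $\MM(\bb)$, and consider the edges $\delta$ of its general members. By \eqref{plucker},
\[
d_0=2d_1-d-2-\rho_1,\qquad d_3=2d-d_1-2-\rho_2,\qquad \sum_{i=0}^3\rho_i=d_0+d_3-8.
\]
The space $L_\delta$ has positive weight at no more than $\sum\rho_i$ points. By Theorem \ref{EH}, these spaces form a family of dimension at most $\sum\rho_i$. Given $L_\delta$, the map $\delta$ depends on $24$ parameters. So Theorem \ref{edge} gives
\[
\dim Z\leqslant\sum\rho_i+24+(2e+1-d_1)=d+2e+13-\rho_1-\rho_2.
\]
Comparing with Lemma \ref{lower}, we see that $\dim Z=d+2e+13$ and $\rho_1=\rho_2=0$, and that the spaces $L_\delta$ form a family of dimension exactly $\rho_0+\rho_3$. The Pl\"ucker formulas now give
\[
d_0=d+2\ell-2,\qquad \rho_0=d+3\ell-6,\qquad d_3=d-\ell-2,\qquad \rho_3=d-2\ell-6.
\]
Since $\rho_0,\rho_3\geqslant0$ and $\lfloor d/2\rfloor=b_1$, the integer $\ell$ satisfies \eqref{interval}.

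If $\ell\leqslant0$, we apply Lemma \ref{cusps} to $L_\delta$, with $(c,\rho)=(d_0,\rho_0)$. If $\ell>0$, we apply it to $L_{\delta^\vee}$, with $(c,\rho)=(d_3,\rho_3)$. In both cases $h_0=5+|\ell|$ and
\[
2\rho+5(h_0-5)=\rho_0+\rho_3.
\]
So these spaces are dense in the unique component of $Y$ of that dimension. The maps $f\in\MM(\bb)$ lying over a dense open subset of this component form an irreducible set of dimension $d+2e+13$, by Theorem \ref{edge}, and $Z$ is its closure. Thus $Z$ is determined by $\ell$.

Conversely, every integer $\ell$ satisfying \eqref{interval} occurs for some component, by part $(2)$ and Proposition \ref{open}. Passing from $\MM(\bb)$ to $\HH(\bb)$ lowers dimensions by three, which completes the proof.
\end{proof}

\begin{remark}
For $\bb=(4,4,16)$ and $e=13$, the two components have dimension $44$. A general curve of the first lies on the tangent developable of a rational sextic with two cusps. A general curve of the second lies on the tangent developable of the dual of a general rational quintic, which is an octic with five cusps.
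\end{remark}

\end{document}
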